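\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}

\def\eps{\varepsilon}
\newcommand{\toP}{\rightarrow_{\mathrm{p}}}

\begin{document}
\title{The Nested Kingman Coalescent: \\ A Short Proof of the Speed of Coming Down from Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the nested Kingman coalescent, pairs of species merge at rate $c$, and pairs of lineages that share a species merge at rate one. Blancas Ben\'itez, Rogers, Schweinsberg and Siri-J\'egousse proved that the number of lineages at a small time $t$ is asymptotic to $2\gamma/(ct^2)$, where $\gamma$ is the mean of the solution to a recursive distributional equation. We give a short, elementary proof under their original hypotheses. One convexity argument shows that, whatever the species tree, the number of lineages is close to the electrical conductance of that tree. Thomson's principle and the law of large numbers then give the asymptotics of the conductance.
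\end{abstract}

\section{Introduction}

Kingman's coalescent \cite{kingman82} is the standard model for the genealogy of a sample from one species. Started from infinitely many lineages, it has about $2/t$ left at a small time $t$, as the differential equation $x'=-x^2/2$ predicts (see \cite{aldous99}, and \cite{jewett14} for uses of such deterministic approximations in genetics). In the nested Kingman coalescent the species also merge, and each species merger pools two sets of lineages. Blancas Ben\'itez, Rogers, Schweinsberg and Siri-J\'egousse \cite{brss} showed that the total number of lineages then decays as $1/t^2$, and identified the constant through a recursive distributional equation (RDE).

Their proof compares the species tree with a forest of Yule trees, applies a fluid limit for Kingman's coalescent on each edge, and follows the resulting errors through successive generations of the tree. It also uses the law of the block frequencies of Kingman's coalescent, and a contraction in the Wasserstein metric to solve the RDE. Lambert and Schertzer \cite{lambert20} obtained the speed by another route when there are infinitely many initial species. They prove that the empirical distribution of species sizes converges to the solution of a coagulation-transport equation, for which they develop a uniqueness theory.

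In this article we prove the theorem of \cite{brss} in two steps. First, one inequality (Proposition~\ref{fluid}) removes all the randomness of the lineage mergers. It loses nothing at a species merger, so there are no errors to follow through the tree. Second, the quantity that remains is an effective conductance. Thomson's principle then deals with the change of time, the initial condition, integrability, and uniqueness for the RDE, each in a few lines. Beyond textbook facts about Markov chains and the Yule process, we need only Doob's inequality and the weak law of large numbers. In particular, we do not assume the speed of descent of Kingman's coalescent itself.

Several ingredients come from earlier work. The rule of solving $x'=-x^2/2$ along edges and adding at mergers appears in both \cite{brss} and \cite{lambert20}. The time change to a Yule forest is that of \cite[Section 2.3]{brss}, which builds on \cite{berestycki09}; we run it in the opposite direction. Averaging over the trees of this forest and squeezing $t$ between two merger times also follow \cite{brss}. Curien and Le Gall \cite{curien17}, in their work on harmonic measure, showed that the conductance of the Yule tree used below is characterized by an RDE, which is equation (\ref{RDE}) up to a factor of two. Proposition \ref{fixedpt} is therefore known, and we prove it only to be self-contained. Our contribution is Proposition \ref{fluid} and the use of electrical networks for the nested coalescent.

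The rest of this section defines the model and states the results. Section \ref{sec:kingman} proves Proposition \ref{fluid} and builds the species tree from Yule trees. Section \ref{sec:nested} estimates the conductance and concludes.

\subsection{Definition of the model}

Sample $n$ individuals from each of $s$ species, and fix $c>0$. The state of the process is a partition of $\{1,\dots,n\}\times\{1,\dots,s\}$ into blocks, called lineages, each of which carries a species label. Initially each $(i,k)$ is a singleton with label $k$. The transitions are as follows.
\begin{description}
\item[Lineage mergers] Every two lineages with a common label merge at rate $1$.
\item[Species mergers] Every two surviving labels merge at rate $c$, and the smaller one is kept.
\end{description}
Let $N(t)$ be the number of lineages at time $t$. Restricting the process to a smaller sample gives the process with smaller $n$ and $s$, and this consistency defines the model when $n$ or $s$ is infinite.

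The species evolve autonomously, and we draw their history as a tree in which height is time. Given this tree, and between species mergers, the number of lineages in a species is a Markov chain that jumps from $k$ to $k-1$ at rate $\binom k2$.

\subsection{Main results}

Consider a sequence of these processes, with $c$ fixed and with parameters $n_j,s_j\in\{1,2,\dots,\infty\}$. We write $a_j\ll b_j$ if $a_j/b_j\to0$, and $\toP$ for convergence in probability as $j\to\infty$. The following is Theorem 1 of \cite{brss}.

\begin{Theo}\label{Speed}
Exactly one distribution on $[2,\infty)$ solves
\begin{equation}\label{RDE}
W=_{\mathrm d}\frac{2}{1-U\big(1-\frac{2}{W_1+W_2}\big)},
\end{equation}
where $U,W_1,W_2$ are independent, $U$ is uniform on $[0,1]$, and $W_1,W_2$ are copies of $W$. Its mean $\gamma$ is finite. If $1/s_j\ll t_j\ll1$ and $1/\sqrt{n_js_j}\ll t_j$, then
$$t_j^2N(t_j)\toP\frac{2\gamma}{c}.$$
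\end{Theo}

Until the last paragraph of the proof, $n$ and $s$ are finite. Give each species $b$ present at time $t$ a \emph{mass} $x_b(t)$ as follows. All masses start at $n$ and solve $x'=-x^2/2$, and when two species merge their masses are added. The total mass
$$X(t)=\sum_b x_b(t)$$
depends only on the species tree, and is continuous and decreasing in $t$.

\begin{Prop}\label{fluid}
For all finite $n$ and $s$ and all $t\geq0$,
$$E\bigg[\frac{N(t)}{X(t)}+\frac{X(t)}{N(t)}\bigg]\leq2e^{t/2}.$$
The same bound holds conditionally on the species tree.
\end{Prop}

The convex function $\phi(y)=y+1/y$ on $(0,\infty)$ attains its minimum value $2$ only at $y=1$. Markov's inequality, applied to $\phi(N/X)-2$, therefore gives
\begin{equation}\label{ratio}
N(t_j)/X(t_j)\toP1\qquad\mbox{whenever }t_j\to0.
\end{equation}

\subsection{Heuristics}

The reciprocal of a mass grows at the constant rate $1/2$, and masses add at mergers. These are the series and parallel laws, so a mass is the conductance of a tree whose edges have resistance equal to half their length. At time $t$ there are about $2/(ct)$ species. The tree below each of them resembles a Yule tree of height $t$, whose conductance is distributed as $W/t$. This suggests $X(t)\approx(2/(ct))(\gamma/t)$. The hypothesis $1/s\ll t$ says that each tree has many leaves, of order $st$. Each leaf carries a resistance $1/n$, and the hypothesis $1/\sqrt{ns}\ll t$ says that these resistances, taken in parallel, are small compared with $t$.

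\section{Results on Kingman's coalescent}\label{sec:kingman}

\subsection{An estimate on the number of blocks}

\begin{Lemma}\label{kinglem}
Let $K$ be the chain that jumps from $k$ to $k-1$ at rate $\binom k2$, started from a bounded random positive integer. Let $x$ be a deterministic positive solution of $x'=-x^2/2$. Then
$$E\big[\phi(K(t)/x(t))\big]\leq e^{t/2}\,E\big[\phi(K(0)/x(0))\big].$$
\end{Lemma}

\begin{proof}
Let $L$ be the generator of the pair $(K,x)$. Since $\binom k2\big(\frac1{k-1}-\frac1k\big)=\frac12$ for $k\geq2$, and there is no jump from $k=1$,
$$L\Big(\frac kx\Big)=-\frac{k(k-1)}{2x}+\frac k2,\qquad L\Big(\frac xk\Big)\leq\frac x2-\frac{x^2}{2k}.$$
Adding these gives
$$L\Big(\frac kx+\frac xk\Big)\leq\frac{k}{2x}-\frac{(k-x)^2(k+x)}{2kx}\leq\frac12\Big(\frac kx+\frac xk\Big).$$
As $K$ has finitely many states, the forward equation shows that $e^{-t/2}E[\phi(K(t)/x(t))]$ is nonincreasing.
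\end{proof}

\subsection{Proof of Proposition \ref{fluid}}

\begin{proof}[Proof of Proposition \ref{fluid}]
Condition on the species tree, so that the merger times and the masses are deterministic. Let $N_b(t)$ be the number of lineages in species $b$. We claim that every species present at time $t$ satisfies
\begin{equation}\label{onespecies}
E\big[\phi(N_b(t)/x_b(t))\big]\leq2e^{t/2}.
\end{equation}
This is an equality at time zero, and Lemma \ref{kinglem} preserves it between species mergers. For any set $B$ of species, with total mass $x_B$, convexity gives
$$\phi\bigg(\frac{\sum_{b\in B}N_b}{x_B}\bigg)\leq\sum_{b\in B}\frac{x_b}{x_B}\,\phi\bigg(\frac{N_b}{x_b}\bigg).$$
Taking $B$ to be a merging pair shows that (\ref{onespecies}) is preserved at each of the finitely many species mergers, which proves the claim. Taking $B$ to be all the species present at time $t$ proves the proposition.
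\end{proof}

\subsection{Building Kingman's coalescent from Yule trees}

Let $U_w$ be independent and uniform on $[0,1]$, where $w$ ranges over finite words in $\{1,2\}$. Put $V_\emptyset=1$ and $V_{w1}=V_{w2}=U_wV_w$. In the \emph{Yule tree}, the edge $w$ descends from height $V_w$ to height $U_wV_w$, where it splits into the edges $w1$ and $w2$. The root is at height $1$. Let $Y(v)$ be the number of points of the tree at height $v\in(0,1]$.

The variables $-\log U_w$ are standard exponentials, so $(Y(e^{-u}),u\geq0)$ is a left-continuous Yule process of rate one. We use the following standard facts (see \cite[Chapter III]{athreya72}). The variable $Y(v)$ is geometric, with mean $1/v$ and variance $(1-v)/v^2$. As $v$ decreases, $vY(v)$ is a martingale, and its almost sure limit is exponentially distributed. In particular,
\begin{equation}\label{positive}
\inf_{0<v\leq1}vY(v)>0\qquad\mbox{a.s.}
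\end{equation}

Fix $2\leq m\leq s$, and let $\tau$ be the time at which the number of species falls from $m$ to $m-1$. The part of the species tree strictly below height $\tau$ consists of $m$ trees, which we call the \emph{species forest}. Now take $m$ independent Yule trees, with counting processes $Y_1,\dots,Y_m$, and set
$$Z(v)=\sum_{i=1}^mY_i(v),\qquad\delta=\min\{v:Z(v)=s\},\qquad g(v)=\int_\delta^v\frac{2\,du}{cu(Z(u)-1)}.$$

\begin{Lemma}\label{Yulelem}
Remove from the $m$ Yule trees everything below height $\delta$, and move each point at height $v$ to height $g(v)$. Up to labels, the result has the law of the species forest, with $\tau=g(1)$. Moreover,
$$\Delta=\sup_{0<v\leq1}\bigg|\frac{v(Z(v)-1)}{m}-1\bigg|\qquad\mbox{satisfies}\qquad E[\Delta]\leq\frac3{\sqrt m}.$$
\end{Lemma}

\begin{proof}
For $m\leq k\leq s$, call the range of heights with exactly $k$ branches the $k$th layer. On the scale $-\log v$, the $k$th layer of the Yule forest has an exponential thickness of rate $k$. The map $g$ multiplies this thickness by $2/(c(k-1))$, giving rate $c\binom k2$, as in the species forest. In both forests the thicknesses are independent of each other and of the way the layers are joined.

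To compare the joins, number the branches of each layer independently and uniformly at random. The join of layer $k+1$ to layer $k$ is then a surjection from $\{1,\dots,k+1\}$ to $\{1,\dots,k\}$. Going up the species forest, each step merges a uniform pair and renumbers. Going down the Yule forest, each step splits a uniform branch and renumbers. Either step produces a uniform surjection, independent of the previous steps. So the two forests have the same law.

Finally, the martingale $vZ(v)/m-1$ has second moment $(1-v)/m$. By Doob's $L^2$ inequality, $E[\Delta]\leq2/\sqrt m+1/m$.
\end{proof}

\section{Results on the nested coalescent}\label{sec:nested}

\subsection{The conductance of a Yule tree and the RDE}

Consider a finite rooted tree whose edges have resistances $\rho_e$. Its resistance $R$, between the root and the set of leaves, is defined by the series and parallel laws, and its conductance is $1/R$. Thomson's principle (see \cite[Chapter 2]{lyons16}) states that
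\begin{equation}\label{Thomson}
R=\min_\theta\sum_e\rho_e\theta_e^2,
\end{equation}
where $\theta$ ranges over probability measures on the leaves and $\theta_e$ is the measure of the leaves below $e$. For trees it follows by induction from $\min_p\{p^2a+(1-p)^2b\}=(1/a+1/b)^{-1}$.

Give each edge of the Yule tree a resistance equal to half its length. For $0<h<1$ and $r\geq0$, remove everything below height $h$ and append a resistor of resistance $r$ to each leaf. Let $R(h,r)$ be the resistance of this network, and let $R(h)=R(h,0)$. Then (\ref{Thomson}) reads
\begin{equation}\label{energy}
R(h,r)=\min_\theta\bigg\{\frac12\int_h^1Q_\theta(v)\,dv+rQ_\theta(h)\bigg\},\qquad Q_\theta(v)=\sum_{z\textup{ at height }v}\theta_z^2,
\end{equation}
where $\theta_z$ is the measure of the leaves below the point $z$. Note that $1/Y(v)\leq Q_\theta(v)\leq1$. It follows that $R(h)$ increases as $h$ decreases, and that
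\begin{equation}\label{dominate}
2\leq1/R(h)\leq4Y(1/2)\qquad\mbox{for }h\leq1/2.
\end{equation}
Hence $W=\lim_{h\to0}1/R(h)$ exists, takes values in $[2,\infty)$, and has mean $\gamma\leq8$.

\begin{Prop}\label{fixedpt}
The law of $W$ is the only solution of \textup{(\ref{RDE})} on $[2,\infty)$.
\end{Prop}

\begin{proof}
Below the first split, at height $U=U_\emptyset$, hang two independent Yule trees scaled by $U$. Applying the series and parallel laws to $R(h)$ and letting $h\to0$ gives
\begin{equation}\label{seriesparallel}
\frac1W=\frac{1-U}{2}+\frac{U}{W_1+W_2},
\end{equation}
which is a rearrangement of (\ref{RDE}).

Now let $\nu$ be any solution on $[2,\infty)$, and let the variables $G_w$ have law $\nu$ and be independent of each other and of the tree. For every word $w$ of length $d$, replace the edge $w$ and everything below it by a single resistor $V_w/G_w$. Call the resistance of this finite network $\tilde R_d$. Applying the computation (\ref{seriesparallel}) one generation at a time shows that $1/\tilde R_d$ has law $\nu$.

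Fix $\eta\in(0,1)$. Only finitely many words have $V_w\geq\eta$, so for large $d$ all the replacements occur below height $\eta$. Because $G_w\geq2$, every path from height $\eta$ down to a leaf then has resistance at most $\eta/2$. By (\ref{Thomson}),
$$R(\eta)\leq\tilde R_d\leq R(\eta)+\eta/2.$$
For the lower bound, discard the terms below height $\eta$. For the upper bound, take the minimizer for $R(\eta)$ and move each of its atoms down one path. Thus $1/\tilde R_d\to W$ almost surely, and $\nu$ is the law of $W$.
\end{proof}

If the atoms are instead spread evenly, the same argument controls the resistors at the leaves.

\begin{Lemma}\label{leaves}
For each $\eta\in(0,1)$ there is an almost surely positive function $\xi(\eta)$ of the Yule tree such that, simultaneously for all $0<h\leq\eta$ and $r\geq0$,
$$R(\eta)\leq R(h,r)\leq R(\eta)+\frac\eta2+\frac{rh}{\xi(\eta)}.$$
\end{Lemma}

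\begin{proof}
For a point $z$ at height $\eta$, let $Y_z(h)$ count the points below it at height $h$, and put $\xi(\eta)=\min_z\inf_{0<h\leq\eta}hY_z(h)$. There are finitely many such $z$, and below each hangs a Yule tree scaled by $\eta$, so $\xi(\eta)>0$ by (\ref{positive}). The lower bound is immediate from (\ref{energy}). For the upper bound, take the minimizer $\theta$ for $R(\eta)$ and share each $\theta_z$ equally among the $Y_z(h)$ leaves below $z$. Then $Q_\theta\leq1$ on $[h,\eta]$, and $Q_\theta(h)=\sum_z\theta_z^2/Y_z(h)\leq h/\xi(\eta)$.
\end{proof}

\subsection{The conductance of the species forest}

Give each edge of the species forest a resistance equal to half its length, and append a resistor $1/n$ to each leaf. We have $1/x_b(0)=1/n$ and $(1/x_b)'=1/2$, and masses add at mergers. By the series and parallel laws, the $m$ masses just before time $\tau$ are the conductances of the $m$ trees of the forest. Their sum is $X(\tau)$.

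\begin{Lemma}\label{LLN}
Let $m_j$ be integers with $1\ll m_j\ll s_j$ and $m_j^2\ll n_js_j$, and let $\tau_j$ be the time at which the number of species falls below $m_j$. Then
$$m_j\tau_j\toP\frac2c\qquad\mbox{and}\qquad\frac{X(\tau_j)}{m_j^2}\toP\frac{c\gamma}{2}.$$
\end{Lemma}

\begin{proof}
We omit the index $j$ and construct the species forest as in Lemma \ref{Yulelem}. Since $\Delta\toP0$, we may work on the event $\Delta<1$. Put $r=cm/(2n)$. Taking $v=\delta$ in the definition of $\Delta$ gives $\delta\leq2m/(s-1)$, so the hypotheses imply
\begin{equation}\label{small}
\delta\toP0\qquad\mbox{and}\qquad r\delta\toP0.
\end{equation}
The definition of $\Delta$ also shows that $g'$ takes its values in the interval
$$I=\bigg[\frac{2}{cm(1+\Delta)},\ \frac{2}{cm(1-\Delta)}\bigg].$$
Hence $m\tau=m\int_\delta^1g'(v)\,dv\toP2/c$.

Let $R_i$ and $\xi_i$ refer to the $i$th Yule tree. The $i$th tree of the species forest is obtained from the network defining $R_i(\delta,r)$ by multiplying each resistance by a factor in $I$. This includes the resistors at the leaves, because $1/n=2r/(cm)$. By (\ref{Thomson}), the resistance of the whole tree is also multiplied by a factor in $I$. Therefore
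$$(1-\Delta)A\leq\frac{2X(\tau)}{cm^2}\leq(1+\Delta)A,\qquad\mbox{where }A=\frac1m\sum_{i=1}^m\frac1{R_i(\delta,r)}.$$

It remains to show that $A\toP\gamma$. Fix $\eta\in(0,1/2]$ and $\eps>0$. By (\ref{small}) and Lemma \ref{leaves}, with probability tending to one,
$$\frac1m\sum_{i=1}^m\frac1{R_i(\eta)+\eta/2+\eps/\xi_i(\eta)}\leq A\leq\frac1m\sum_{i=1}^m\frac1{R_i(\eta)}.$$
Each bound is an average of independent copies of a variable whose law does not depend on $j$, and which is integrable by (\ref{dominate}). By the law of large numbers, the bounds converge in probability to
$$E\bigg[\frac1{R(\eta)+\eta/2+\eps/\xi(\eta)}\bigg]\qquad\mbox{and}\qquad E\bigg[\frac1{R(\eta)}\bigg].$$
Let $\eps\to0$ and then $\eta\to0$. By (\ref{dominate}) and dominated convergence, both expectations tend to $E[W]=\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{Speed}}

\begin{proof}[Proof of Theorem \ref{Speed}]
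The assertions about the RDE follow from Proposition \ref{fixedpt} and (\ref{dominate}). Suppose first that all $n_j$ and $s_j$ are finite. For fixed $a>0$, the integers $m_j=\lceil2/(cat_j)\rceil$ satisfy the hypotheses of Lemma \ref{LLN}, which gives
$$\frac{\tau_j}{t_j}\toP a\qquad\mbox{and}\qquad t_j^2X(\tau_j)\toP\frac{2\gamma}{ca^2}.$$
As $X$ is decreasing, with probability tending to one we have $X(t_j)\leq X(\tau_j)$ if $a<1$, and $X(t_j)\geq X(\tau_j)$ if $a>1$. Letting $a\to1$ from each side shows that $t_j^2X(t_j)\toP2\gamma/c$. By (\ref{ratio}), $t_j^2N(t_j)$ has the same limit.

Now allow $n_j$ and $s_j$ to be infinite. Let $N_{j,k}$ be the number of lineages at time $t_j$ in the restriction of the $j$th process to $n_j\wedge k$ individuals from each of $s_j\wedge k$ species. Then $N_{j,k}\uparrow N(t_j)$ as $k\to\infty$, so we can choose integers $k_j\geq j/t_j^2$ with
$$E\big|\arctan(t_j^2N(t_j))-\arctan(t_j^2N_{j,k_j})\big|\leq1/j,$$
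where $\arctan\infty=\pi/2$. The truncated parameters still satisfy the hypotheses of the theorem, because $k_jt_j^2\to\infty$ and $(n_j\wedge k_j)(s_j\wedge k_j)\geq(n_js_j)\wedge k_j$. The finite case gives $t_j^2N_{j,k_j}\toP2\gamma/c$, and hence $t_j^2N(t_j)\toP2\gamma/c$.
\end{proof}

\end{document}
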